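\documentclass{amsart}

\usepackage{amsmath,amsthm}
\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\a{{\alpha}}
\def\b{{\beta}}
\def\cX{{\mathcal X}}
\def\CC{{\mathbb C}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\supp{\operatorname{supp}}
\newcommand{\wh}{\widehat}

\begin{document}

\title{Localization of Jacobi kernels by summation by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Petrushev and Xu proved that a smooth cutoff in the Jacobi reproducing kernel
produces a kernel which decays off the diagonal faster than any power.
We give a short elementary proof of their theorem. It uses a first order
recurrence whose matrix tends to a rotation, together with summation by parts,
and needs neither a product formula nor the heat or wave equation.
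The proof covers all $\a,\b>-1$ and gives the optimal decay exponent $k$ for
cutoff functions of class $C^k$. The localization of the Jacobi needlets follows.
\end{abstract}

\maketitle

\section{Introduction}\label{Introduction}

A trigonometric sum $\sum_j \wh a(j/n)e^{ij\theta}$ with a smooth, compactly
supported $\wh a$ is concentrated near $\theta=0$ for a simple reason.
Passing from $j$ to $j+1$ multiplies $e^{ij\theta}$ by $e^{i\theta}$, so each
summation by parts gains a factor $(n|1-e^{i\theta}|)^{-1}$.
The purpose of this article is to show that the same argument works for
expansions on $[-1,1]$ with the weight
$$
w_{\a,\b}(t)=(1-t)^\a(1+t)^\b,\qquad \a,\b>-1,
$$
uniformly up to the end points.

We keep the notation of \cite{PX}. Thus $P_j^{(\a,\b)}$ is the Jacobi polynomial
with $P_j^{(\a,\b)}(1)=\binom{j+\a}{j}$, and in $L^2(w_{\a,\b})$ the measure is
normalized to have mass one. For $j\ge1$ the squared norm of $P_j^{(\a,\b)}$ is
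\cite[(4.3.3)]{Sz}
\begin{equation}\label{def.h}
h_j^{(\a,\b)}=\frac{\Gamma(\a+\b+2)}{\Gamma(\a+1)\Gamma(\b+1)}\,
\frac{\Gamma(j+\a+1)\Gamma(j+\b+1)}{(2j+\a+\b+1)\,j!\,\Gamma(j+\a+\b+1)}
\sim\frac1j .
\end{equation}
Given $\wh a\in C^k[0,\infty)$ with $\supp\wh a\subset[1/2,2]$, and $n\ge1$, put
\begin{equation}\label{def.L}
L_n^{\a,\b}(x,y):=\sum_{j=1}^\infty \wh a\Big(\frac jn\Big)
\big(h_j^{(\a,\b)}\big)^{-1}P_j^{(\a,\b)}(x)P_j^{(\a,\b)}(y)
\end{equation}
and
$$
w_{\a,\b}(n;x):=(1-x+n^{-2})^{\a+1/2}(1+x+n^{-2})^{\b+1/2}.
$$
The main theorem of Petrushev and Xu \cite[Theorem 2.4]{PX} states that if
$\a,\b>-1/2$ and $\sigma:=k-2\a-2\b-3\ge0$, then for $0\le\theta,\phi\le\pi$
\begin{equation}\label{L-loc}
|L_n^{\a,\b}(\cos\theta,\cos\phi)|\le
\frac{c_k\,n}{\sqrt{w_{\a,\b}(n;\cos\theta)}\sqrt{w_{\a,\b}(n;\cos\phi)}\,
(1+n|\theta-\phi|)^{\sigma}},
\end{equation}
where $c_k=c(\a,\b,k)\max_{1\le\nu\le k}\|\wh a^{(\nu)}\|_{L^1}$.
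We prove \eqref{L-loc}, with a constant of the same form, for all $\a,\b>-1$ and
$k\ge1$ and with the larger exponent $\sigma=k$.

We know of two earlier routes to estimates of this kind. The first begins with
the case $y=1$. In \cite{PX} this case is derived from Gasper's integral
representation of $P_j^{(\a,\b)}$ and Poisson summation. It can be obtained more
quickly by a summation by parts that raises the parameter $\a$ at each step; see
Brown and Dai \cite{BD}, Mhaskar \cite{M1}, and Ivanov, Petrushev and Xu
\cite{IPX}. One then reaches general $y$ through Koornwinder's product formula
\cite{PX,M2,IPX}; see also the survey \cite{X}. This step requires
$\a,\b\ge-1/2$, and the weights in \eqref{L-loc} have to be extracted from a
double integral, separately in several regions of $(\theta,\phi)$.
The second route is the functional calculus of Coulhon, Kerkyacharian and
Petrushev \cite{CKP,KP}. It rests on Gaussian bounds for the heat kernel, which
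come from a Poincar\'e inequality and the theory of Dirichlet spaces. In
\cite{KP} these are combined with finite propagation speed for the wave
equation, a method that goes back to \cite{CGT}. That theory, in which the
cutoff is applied to $\sqrt{j(j+\a+\b+1)}$, already reaches all $\a,\b>-1$ and,
for large $k$ and with uniform norms of the derivatives, the exponent $k$.
Our contribution is therefore mainly the proof.

The idea is to regard the $j$th product in \eqref{def.L} as the first coordinate
of a vector $V_j\in\RR^4$ that satisfies
$$
V_{j+1}=\big(U+O(j^{-1})\big)V_j,
$$
where $U$ is an orthogonal matrix with eigenvalues $e^{i(\pm\theta\pm\phi)}$ and
the error is rational in $j$ and uniform in $\theta,\phi$.
Since $\|(I-U)^{-1}\|\le c|\theta-\phi|^{-1}$, each summation by parts gains
$(n|\theta-\phi|)^{-1}$. The case $y=1$ plays no special role, and the square
$[0,\pi]^2$ is not divided into regions. Besides \eqref{def.h}, we use only three
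identities from Szeg\H{o}'s book and the classical bound for the size of a single
Jacobi polynomial.

The ingredients have precedents. The companion
$\sin\theta\,P_{j-1}^{(\a+1,\b+1)}(\cos\theta)$ that we attach to
$P_j^{(\a,\b)}(\cos\theta)$ is the one in Szeg\H{o}'s correspondence with
orthogonal polynomials on the circle \cite[\S11.5]{Sz}, and the recurrence in
Lemma~\ref{lem:rec} is in substance a real form of the Szeg\H{o} recursion.
Iterated summation by parts along a perturbed rotation is used in spectral
theory, for instance by Lukic \cite{L}. For Hermite expansions it is standard to
trade powers of $x-y$ for differences of the multiplier by means of recurrence
relations \cite{T}.

The classical facts are listed in \S\ref{facts}, and \eqref{L-loc} is proved in
\S\ref{local-kernel}. In \S\ref{frames} we record the consequence for the frames
of \cite{PX}.

The letter $c$ stands for positive constants, not always the same, which depend
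only on $\a$, $\b$, $k$, and $A\sim B$ means that $A\le cB$ and $B\le cA$.
We write $|\cdot|$ for the Euclidean norm of a vector and $\|\cdot\|$ for the
operator norm of a matrix.

\section{Localized kernels in terms of Jacobi polynomials}\label{local-polyn}

In this section we abbreviate $P_j:=P_j^{(\a,\b)}$, $h_j:=h_j^{(\a,\b)}$, and
$\rho:=\a+\b+1$. Note that $\rho>-1$.

\subsection{Classical facts}\label{facts}

For $j\ge1$ we have \cite[(4.2.1), (4.5.7), (4.21.7)]{Sz}
\begin{gather}
\big[(1-x^2)P_j'\big]'=\big[\a-\b+(\rho-1)x\big]P_j'-j(j+\rho)P_j,
\label{ode}\\
\frac{2(j+1)}{2j+\rho+1}\,P_{j+1}
=\Big(x+\frac{\a-\b}{2j+\rho+1}\Big)P_j-\frac{(1-x^2)P_j'}{j+\rho},
\label{raise}\\
P_j'=\tfrac12(j+\rho)P_{j-1}^{(\a+1,\b+1)}.
\label{deriv}
\end{gather}
By \cite[Theorem 7.32.2]{Sz}, $|P_j(\cos\theta)|$ is at most $cj^{\a}$ for
$0\le\theta\le1/j$ and at most $cj^{-1/2}\theta^{-\a-1/2}$ for
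$1/j\le\theta\le\pi/2$. On $[0,\pi/2]$ we have
$w_{\a,\b}(j;\cos\theta)\sim(\theta+1/j)^{2\a+1}$. Hence, in view of the symmetry
$P_j^{(\a,\b)}(-x)=(-1)^jP_j^{(\b,\a)}(x)$, this bound can be written as
\begin{equation}\label{size}
\big|P_j^{(\a,\b)}(x)\big|^2\le\frac{c}{(j+1)\,w_{\a,\b}(j+1;x)},
\qquad -1\le x\le1,\quad j\ge0,
\end{equation}
the case $j=0$ being trivial. Here and below we use that
$w_{\a,\b}(j;x)\sim w_{\a,\b}(n;x)$ whenever $j\sim n$.

\subsection{The localization of \boldmath $L_n^{\a,\b}(x,y)$}\label{local-kernel}

\begin{thm}\label{thm:main}
Let $\a,\b>-1$, let $k\ge1$ be an integer, and let $\wh a\in C^k[0,\infty)$ with
$\supp\wh a\subset[1/2,2]$. Put
$M:=\max_{1\le\nu\le k}\|\wh a^{(\nu)}\|_{L^1}$.
Then for $n\ge1$ and $0\le\theta,\phi\le\pi$,
\begin{equation}\label{main}
|L_n^{\a,\b}(\cos\theta,\cos\phi)|\le
\frac{c(\a,\b,k)\,M\,n}
{\sqrt{w_{\a,\b}(n;\cos\theta)}\sqrt{w_{\a,\b}(n;\cos\phi)}\,
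(1+n|\theta-\phi|)^{k}}.
\end{equation}
\end{thm}

\begin{proof}
Our substitute for the pair $(\cos j\theta,\sin j\theta)$ is the vector
$$
v_j(\theta):=\begin{pmatrix}P_j(\cos\theta)\\[2pt]
(j+\rho)^{-1}\sin\theta\,P_j'(\cos\theta)\end{pmatrix},\qquad j\ge1.
$$
The first lemma bounds its length and shows that raising $j$ by one nearly
amounts to applying the rotation
$R_\theta:=\big(\begin{smallmatrix}\cos\theta&-\sin\theta\\
\sin\theta&\cos\theta\end{smallmatrix}\big)$.

\begin{lem}\label{lem:rec}
For $j\ge1$ and $0\le\theta\le\pi$,
$$
|v_j(\theta)|^2\le\frac{c\,h_j}{w_{\a,\b}(j;\cos\theta)}
\qquad\text{and}\qquad
v_{j+1}(\theta)=A_\theta(j)\,v_j(\theta),
$$
where
$$
A_\theta(t):=
\begin{pmatrix}\frac{2t+\rho+1}{2(t+1)}&0\\
0&\frac{2t+\rho+1}{2(t+\rho+1)}\end{pmatrix}
\left[R_\theta+\frac{\a-\b}{2t+\rho+1}
\begin{pmatrix}1&0\\0&-1\end{pmatrix}\right].
$$
\end{lem}

\begin{proof}
Let $x=\cos\theta$. By \eqref{deriv}, the second coordinate of $v_j(\theta)$
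equals $\frac12\sin\theta\,P_{j-1}^{(\a+1,\b+1)}(x)$. The bound follows from
\eqref{size}, applied to each coordinate, because $h_j\sim1/j$ and
$w_{\a+1,\b+1}(j;x)\ge(1-x^2)\,w_{\a,\b}(j;x)$.

The first row of the recurrence is \eqref{raise}. For the second row, put
$s:=2j+\rho+1$ and $\delta:=(\a-\b)/s$, differentiate \eqref{raise}, and use
\eqref{ode}:
\begin{align*}
\frac{2(j+1)}{s}P_{j+1}'
&=P_j+(x+\delta)P_j'-\frac{s\delta+(\rho-1)x}{j+\rho}P_j'+jP_j\\
&=(j+1)\Big[P_j+(x-\delta)\frac{P_j'}{j+\rho}\Big].
\end{align*}
Now multiply both sides by $s\sin\theta/[2(j+1)(j+\rho+1)]$.
\end{proof}

Fix $n$, $\theta$, $\phi$, and let
$W:=\sqrt{w_{\a,\b}(n;\cos\theta)\,w_{\a,\b}(n;\cos\phi)}$.
With $\otimes$ denoting the Kronecker product, define
$$
V_j:=h_j^{-1}\,v_j(\theta)\otimes v_j(\phi)\in\RR^4,
\qquad U:=R_\theta\otimes R_\phi .
$$
The first coordinate of $V_j$ is $h_j^{-1}P_j(\cos\theta)P_j(\cos\phi)$.
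By Lemma~\ref{lem:rec},
\begin{equation}\label{est.V}
|V_j|\le c/W,\qquad n/2\le j\le 2n+k,
\end{equation}
and, for $j\ge1$,
\begin{equation}\label{rec.V}
V_{j+1}=\big(U+E(j)\big)V_j,\qquad
E(t):=q(t)\,A_\theta(t)\otimes A_\phi(t)-U.
\end{equation}
Here $q(j)=h_j/h_{j+1}$, so that by \eqref{def.h} we may take
$$
q(t):=\frac{(2t+\rho+2)(t+1)(t+\rho)}{(2t+\rho)(t+\a+1)(t+\b+1)}.
$$
The entries of $E(t)$ are trigonometric polynomials in $\theta,\phi$ whose
coefficients are rational functions of $t$, depending only on $\a,\b$, with no
poles in $[1,\infty)$. These coefficients vanish at infinity, since $q(t)\to1$
and $A_\theta(t)\to R_\theta$ as $t\to\infty$. Therefore, uniformly in $\theta$
and $\phi$,
\begin{equation}\label{est.E}
\|E^{(\mu)}(t)\|\le c\,t^{-\mu-1},\qquad t\ge1,\quad 0\le\mu\le k.
\end{equation}

The matrix $U$ is orthogonal and has eigenvalues $e^{i(\pm\theta\pm\phi)}$, whose
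distances from $1$ are $2|\sin\frac{\theta\pm\phi}{2}|$. For
$\theta,\phi\in[0,\pi]$ we have
$\sin\frac{\theta+\phi}{2}\ge|\sin\frac{\theta-\phi}{2}|\ge|\theta-\phi|/\pi$.
Thus, if $\theta\ne\phi$, then $B:=(I-U)^{-1}$ exists and
\begin{equation}\label{est.B}
\|B\|\le\frac{\pi}{2|\theta-\phi|}.
\end{equation}

We can now sum by parts. Let $\mathcal G$ be the space of finitely supported
sequences $g=(g_j)_{j\in\ZZ}$ of row vectors in $\CC^4$ such that $g_j=0$ for
$j<n/2$. Write $(\nabla g)_j:=g_j-g_{j-1}$ and
$$
N_r(g):=\max_{0\le\nu\le r}\ n^\nu\sum_j|(\nabla^\nu g)_j| .
$$
Put $E_j:=E(j)$ for $j\ge1$ and $E_j:=0$ for $j\le0$.

\begin{lem}\label{lem:parts}
Let $\theta\ne\phi$, and define $D:\mathcal G\to\mathcal G$ by
$(Dg)_j:=(\nabla g)_jB+g_jBE_j$. Then
$$
\sum_{j\ge1}g_jV_j=\sum_{j\ge1}(Dg)_jV_j
\qquad\text{and}\qquad
N_{r-1}(Dg)\le\frac{c\,N_r(g)}{n|\theta-\phi|},\quad 1\le r\le k.
$$
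\end{lem}

\begin{proof}
By \eqref{rec.V}, $V_j=B(I-U)V_j=B(V_j-V_{j+1}+E_jV_j)$. Multiplying on the left
by $g_j$, summing, and shifting the index in the term with $V_{j+1}$, we get the
identity. For $\nu\le r-1$, the Leibniz rule for differences gives
$$
(\nabla^\nu Dg)_j=(\nabla^{\nu+1}g)_jB
+\sum_{\mu=0}^\nu\binom\nu\mu(\nabla^{\nu-\mu}g)_{j-\mu}\,B\,(\nabla^\mu E)_j .
$$
The $\mu$th term vanishes unless $j-\mu\ge n/2$. In that case $j-\mu\ge1$, and by
\eqref{est.E},
$$
\|(\nabla^\mu E)_j\|\le\max_{j-\mu\le t\le j}\|E^{(\mu)}(t)\|\le c\,n^{-\mu-1}.
$$
Summing over $j$, we obtain
$\sum_j|(\nabla^\nu Dg)_j|\le c\,\|B\|\,n^{-\nu-1}N_r(g)$, and \eqref{est.B} gives
the estimate.
\end{proof}

To finish the proof of the theorem, let $f(t):=\wh a(t/n)$, extended by zero to
$\RR$, and take $g_j:=(f(j),0,0,0)$. Then $g\in\mathcal G$ and
$$
L:=L_n^{\a,\b}(\cos\theta,\cos\phi)=\sum_{j\ge1}g_jV_j .
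$$
We have $\sum_j|f(j)|\le2n\|\wh a\|_\infty\le2nM$. For any compactly supported
$F\in C^1(\RR)$, the formula $\nabla F(t)=\int_{t-1}^tF'(u)\,du$ shows that both
$\sum_j|\nabla F(j)|$ and $\|\nabla F\|_{L^1}$ are at most $\|F'\|_{L^1}$. Hence
$$
\sum_j|\nabla^\nu f(j)|\le\|\nabla^{\nu-1}f'\|_{L^1}\le\|f^{(\nu)}\|_{L^1}
\le n^{1-\nu}M,\qquad 1\le\nu\le k.
$$
Thus $N_k(g)\le2nM$, and \eqref{est.V} gives $|L|\le cMn/W$.
If $\theta\ne\phi$, we may first apply Lemma~\ref{lem:parts} $k$ times. Since
$D^kg$ is supported in $[n/2,2n+k]$, \eqref{est.V} then gives
$$
|L|=\Big|\sum_{j\ge1}(D^kg)_jV_j\Big|\le\frac{c\,N_0(D^kg)}{W}
\le\frac{c\,N_k(g)}{W(n|\theta-\phi|)^k}
\le\frac{cMn}{W(n|\theta-\phi|)^k}.
$$
The smaller of these two bounds for $|L|$ yields \eqref{main}.
\end{proof}

Since $k-2\a-2\b-3<k$ for $\a,\b>-1/2$, Theorem~\ref{thm:main} contains
\cite[Theorem 2.4]{PX}. It also contains the estimate for $y=1$
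\cite[Theorem 2.1]{PX}, from which the original proof started.

\begin{prop}\label{prop:end}
If, in addition to the hypotheses of Theorem~\ref{thm:main}, $\b\ge-1/2$, then
$$
|L_n^{\a,\b}(\cos\theta,1)|\le\frac{cM\,n^{2\a+2}}{(1+n\theta)^{k+\a-\b}},
\qquad 0\le\theta\le\pi.
$$
\end{prop}

\begin{proof}
For $\theta\le\pi/2$ we have
$w_{\a,\b}(n;\cos\theta)\sim n^{-2\a-1}(1+n\theta)^{2\a+1}$. For $\theta\ge\pi/2$
we have $w_{\a,\b}(n;\cos\theta)\ge cn^{-2\b-1}$ and $1+n\theta\sim n$. In both
cases
$$
w_{\a,\b}(n;\cos\theta)\ge c\,n^{-2\a-1}(1+n\theta)^{2\a-2\b}.
$$
Insert this and $w_{\a,\b}(n;1)\sim n^{-2\a-1}$ into \eqref{main} with $\phi=0$.
\end{proof}

\noindent
{\em Remark 1.}
The proof of Theorem~\ref{thm:main} applies equally when
$\supp\wh a\subset[t_0,t_1]$ with $t_0>0$. One replaces $n/2$ and $2n$ by $t_0n$
and $t_1n$, and the constants then depend also on $t_0$ and $t_1$.

\medskip\noindent
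{\em Remark 2.}
With a constant of the form $c(\a,\b,k)M$, estimate \eqref{L-loc} fails for every
$\sigma>k$. To see this, fix a nonnegative $\eta\in C^\infty$ that is supported in
$[1/2,2]$ and equals $1$ on $[1,3/2]$, and let $\wh a(t):=\eta(t)\cos\pi nt$.
Then $M\le cn^k$ and $\wh a(j/n)=(-1)^j\eta(j/n)$. Since
$(-1)^jh_j^{-1}P_j(1)P_j(-1)\sim j^{\a+\b+1}$, we get
$L_n^{\a,\b}(1,-1)\sim n^{\a+\b+2}$. On the other hand, the right-hand side of
\eqref{L-loc} at $\theta=0$, $\phi=\pi$ is at most $cn^{\a+\b+2+k-\sigma}$.

\section{Localized tight frames in $L^2(w_{\a,\b})$}\label{frames}

For completeness we show how Theorem~\ref{thm:main} gives the localization of the
needlets. The construction and the deduction are those of \cite[\S3]{PX}.

Let $\wh a\in C^\infty$ be nonnegative, with $\supp\wh a\subset[1/2,2]$ and
\begin{equation}\label{partition}
\sum_{j=0}^\infty\wh a^2(2^{-j}t)=1,\qquad t\ge1.
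\end{equation}
For $j\ge0$ let $\cX_j$ be the set of zeros of $P_{2^j}^{(\a,\b)}$, and let
$b_{j,\xi}>0$, $\xi\in\cX_j$, be the coefficients of the Gaussian quadrature for
the normalized weight. This quadrature is exact up to degree $2^{j+1}-1$. Its
coefficients are values of the Christoffel function, and hence
\cite[p.~108]{N}
\begin{equation}\label{est.b}
b_{j,\xi}\sim2^{-j}w_{\a,\b}(2^j;\xi).
\end{equation}
The needlets are $\psi_{0,\xi}:=1$ for the single point $\xi\in\cX_0$, and
$$
\psi_{j,\xi}(x):=\sqrt{b_{j,\xi}}\;L_{2^{j-1}}^{\a,\b}(x,\xi),
\qquad \xi\in\cX_j,\quad j\ge1.
$$

\begin{thm}\label{thm:frame}
Let $\a,\b>-1$. For every $k\ge1$ there is a constant $c_k$, depending only on
$k$, $\a$, $\b$, and $\wh a$, such that for $j\ge1$, $\xi\in\cX_j$, and
$0\le\theta\le\pi$,
\begin{equation}\label{loc-frame}
|\psi_{j,\xi}(\cos\theta)|\le
\frac{c_k\,2^{j/2}}
{\sqrt{w_{\a,\b}(2^j;\cos\theta)}\,(1+2^j|\theta-\arccos\xi|)^k}.
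\end{equation}
Moreover, the needlets form a tight frame, that is,
\begin{equation}\label{tight}
\sum_{j=0}^\infty\sum_{\xi\in\cX_j}|\langle f,\psi_{j,\xi}\rangle|^2
=\|f\|_{L^2(w_{\a,\b})}^2,\qquad f\in L^2(w_{\a,\b}).
\end{equation}
\end{thm}

\begin{proof}
Multiplying \eqref{main}, with $n=2^{j-1}$ and $\cos\phi=\xi$, by
$\sqrt{b_{j,\xi}}$ and using \eqref{est.b}, we get \eqref{loc-frame}.

Let $p_\nu$ be the orthonormal Jacobi polynomials and
$d_\nu:=\langle f,p_\nu\rangle$. For $j\ge1$ we have
$\langle f,\psi_{j,\xi}\rangle=\sqrt{b_{j,\xi}}\,f_j(\xi)$, where
$f_j:=\sum_\nu\wh a(2^{1-j}\nu)d_\nu p_\nu$ has degree less than $2^j$.
The quadrature is exact for $|f_j|^2$, so
$$
\sum_{\xi\in\cX_j}|\langle f,\psi_{j,\xi}\rangle|^2
=\|f_j\|_{L^2(w_{\a,\b})}^2=\sum_{\nu\ge1}\wh a^2(2^{1-j}\nu)|d_\nu|^2 .
$$
The level $j=0$ contributes $|d_0|^2$. Summing over $j$ and using
\eqref{partition} and Parseval's identity, we obtain \eqref{tight}.
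\end{proof}

\end{document}
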